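\documentclass[oneside,article]{memoir}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize,nosort]{cleveref}

\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}

\declaretheorem[style=definition,within=section]{definition}
\declaretheorem[style=definition,numberlike=definition]{construction}
\declaretheorem[style=plain,numberlike=definition]{lemma}
\declaretheorem[style=plain,numberlike=definition]{proposition}
\declaretheorem[style=plain,numberlike=definition]{theorem}
\declaretheorem[style=plain,numberlike=definition]{corollary}
\Crefname{construction}{Construction}{Constructions}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\cP}{\mathscr{P}}
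\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\from}{\colon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\op}{\mathrm{op}}

\title{Existence and non-existence of the Str{\o}m model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Str{\o}m's model structure exists on every finitely bicomplete category with an exponentiable interval, with no smallness assumption, and in particular on the category of locales.
In contrast, we construct a topologically bicomplete category on which it does not exist, so the additional hypothesis in the existence theorem of Barthel and Riehl cannot be dropped.
\end{abstract}

\section*{Introduction}

By a theorem of Str{\o}m \cite{strom:homotopy-category}, homotopy equivalences, Hurewicz fibrations, and closed Hurewicz cofibrations form a model structure on the category $\Top$ of topological spaces.
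It is the model structure that governs homotopy theory when no cell structures are available, and its analogues are a basic tool in parametrized homotopy theory \cite{may-sigurdsson}.

The three classes make sense wherever homotopies do, and there has been a sustained effort to find out when they form a model structure.
For topologically bicomplete categories, Schw\"anzl and Vogt \cite{schwanzl-vogt} established the lifting axioms, which leaves the factorizations.
Cole \cite{cole:many} proposed a construction of these under an additional hypothesis on sequential colimits; see also \cite[Ch.~4]{may-sigurdsson}.
Williamson found a gap in that construction, and Barthel and Riehl \cite{barthel-riehl} replaced it by a correct one.
Their theorem assumes the \emph{monomorphism hypothesis}, a smallness condition that makes a transfinite iteration converge.
Williamson's own existence theorem \cite{williamson} needs no smallness, but requires constant homotopies to be strict units for concatenation, which fails for the unit interval.
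To our knowledge, it has remained open whether the Str{\o}m model structure exists without any hypothesis of either kind.

We settle this question, and the answer depends on whether the cylinder is a cartesian product.
Our starting point is the idea of Ebel and Kapulkin \cite{ebel-kapulkin} to place the topological cubes inside an abstract category, require that intervals can be concatenated, and then run the classical arguments without points.
They carry this out for Quillen's model structure, where a smallness axiom is needed.
We show that the interval axioms alone, which we call an \emph{H-structure} (\cref{H-axioms}), already give the Str{\o}m model structure, with functorial factorizations built from finite limits and colimits (\cref{StromModelStructure}).
On the other hand, we construct a topologically bicomplete category containing a map that has no factorization at all as a Hurewicz cofibration followed by a Hurewicz fibration (\cref{Counterexample}).

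The positive theorem applies to all good Q-structures of \cite{ebel-kapulkin}, including pseudotopological spaces, and to condensed sets (\cref{sec:spaces}).
Its main application is the exact analogue of Str{\o}m's theorem for locales (\cref{StromLocales}).
Unlike the model structure on locales of \cite{ebel-kapulkin}, this one is sensitive to locales without points.

Several ingredients have a history.
Our factorization is a variant of the Moore path factorization, used for spaces in \cite{barthel-riehl} and axiomatized by van den Berg and Garner \cite{van-den-berg-garner} and by North \cite{north}.
The point of the variant is that paths are only ever concatenated at a fixed time.
The formal arguments of \cref{sec:fibrations} go back to Dold \cite{dold}, Str{\o}m \cite{strom:note}, and \cite{schwanzl-vogt}, and we arrange them as in \cite{ebel-kapulkin}.
The counterexample iterates completions in the style of Lambek \cite{lambek}.
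It is guided by Joyal's observation \cite{joyal}, extending Whitman's for free lattices, that freely adjoined limits and colimits hardly interact.

The paper has six sections.
\cref{sec:basic} introduces H-structures, and \cref{sec:fibrations} studies their fibrations and cofibrations.
The factorization is constructed in \cref{sec:model}, where we complete the proof of existence.
\cref{sec:spaces,sec:locales} contain the examples, and \cref{sec:counterexample} the counterexample.

\section{Basic notions in a category with an interval}\label{sec:basic}

In this section, we state our axioms (\cref{H-axioms}) and record their first consequences for paths and homotopies.

Write $I=[0,1]$, and let $\Box$ be the category of the cubes $I^n$, for $n\geq 0$, and the continuous piecewise linear maps between them.
Let $e_0,e_1\from I^0\to I$ be the endpoints, and let $a,b\from I\to I$ be given by $a(s)=s/2$ and $b(s)=(1+s)/2$.

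\begin{definition}\label{H-axioms}
An \emph{H-structure} is a category $\C$ with finite limits and finite colimits, together with a functor $\iota\from\Box\to\C$ such that:
\begin{enumerate}
\item[(H1)] $\iota$ preserves finite products;
\item[(H2)] $\iota I$ is exponentiable;
\item[(H3)] for every $X\in\C$, the following square is a pushout:
\[\begin{tikzcd}
X \ar[r,"e_0"] \ar[d,"e_1"'] & X\times\iota I \ar[d,"\id\times\iota b"]\\
X\times\iota I \ar[r,"\id\times\iota a"'] & X\times\iota I
\end{tikzcd}\]
\end{enumerate}
\end{definition}

Axioms (H1) and (H3) are versions of the axioms of a category with intervals \cite[Def.~1.1]{ebel-kapulkin}, and (H2) is part of their axiom (Q5).
There is no counterpart of their smallness axiom (Q6).
Until the end of \cref{sec:model}, we fix an H-structure and omit $\iota$ from the notation.

\subsection*{Paths}

We describe maps by their effect on generalized elements; thus $x\in X$ means a map $W\to X$ with arbitrary domain.
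By (H1), piecewise linear functions $I^n\to I$ can be applied to generalized elements of $I$, and every identity between such functions remains valid.

By (H3) and the Yoneda lemma, restriction along $a$ and $b$ is an isomorphism $Y^I\to Y^I\times_Y Y^I$.
So any paths $\gamma,\delta\in Y^I$ with $\gamma(1)=\delta(0)$ have a \emph{concatenation} $\gamma*\delta\in Y^I$, characterized by
\begin{equation}\label{eq:concat}
(\gamma*\delta)\bigl(\tfrac{s}{2}\bigr)=\gamma(s)
\qquad\text{and}\qquad
(\gamma*\delta)\bigl(\tfrac{1+s}{2}\bigr)=\delta(s).
\end{equation}

\subsection*{Homotopies}

A \emph{homotopy} from $f$ to $g$ is a map $H\from X\times I\to Y$ with $He_0=f$ and $He_1=g$.
A \emph{homotopy equivalence} is a map with an inverse up to homotopy.

\begin{lemma}\label{HEProperties}
Homotopy equivalences satisfy 2-out-of-3 and are closed under retracts.
\end{lemma}
\begin{proof}
Constant homotopies, the map $s\mapsto 1-s$, and concatenation show that homotopy is an equivalence relation, and it is compatible with composition on both sides.
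The homotopy equivalences are the maps that become invertible in the quotient category.
\end{proof}

The \emph{mapping cylinder} $\Cyl(f)$ of $f\from X\to Y$ is the pushout of $f$ and $e_0\from X\to X\times I$.
The map $f$ factors as the map $X\to\Cyl(f)$ induced by $e_1$, followed by the projection $\Cyl(f)\to Y$.

\begin{lemma}\label{CylinderProjection}
The projection $\Cyl(f)\to Y$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The canonical map $Y\to\Cyl(f)$ is a section of it.
By (H2), the functor $-\times I$ preserves pushouts.
Hence the constant homotopy on $Y$ and the homotopy $((x,s),t)\mapsto(x,\min(s,t))$ on $X\times I$ induce a homotopy from the composite $\Cyl(f)\to Y\to\Cyl(f)$ to the identity.
\end{proof}

\section{H-structures: fibrations and cofibrations}\label{sec:fibrations}

In this section, we define the classes of the model structure and prove everything about them that does not depend on factorizations.

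For a map $p\from E\to B$, let $\widehat p\from E^I\to E\times_B B^I$ be given by $\widehat p(\gamma)=(\gamma(0),p\gamma)$.

\begin{definition}\label{Classes}\leavevmode
\begin{enumerate}
\item[(1)] A \emph{Hurewicz fibration}, or simply \emph{fibration}, is a map with the right lifting property against $e_0\from X\to X\times I$ for every $X$.
Equivalently, it is a map $p$ such that $\widehat p$ has a section.
\item[(2)] A \emph{cofibration} is a map with the left lifting property against $\widehat p$ for every fibration $p$.
\item[(3)] An \emph{anodyne map} is a map with the left lifting property against every fibration.
\end{enumerate}
\end{definition}

The cofibrations are the strong cofibrations of \cite{schwanzl-vogt}.
By adjunction, $i\from A\to B$ is a cofibration if and only if the induced map $\Cyl(i)\to B\times I$ is anodyne.
Every map $E\to *$ is a fibration, as constant homotopies show.
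Hence a cofibration has the \emph{homotopy extension property}, that is, it lifts against all of the maps $E^I\to E$ given by evaluation at $0$.

\begin{theorem}\label{StromModelStructure}
For every H-structure, the homotopy equivalences, together with the fibrations and cofibrations of \cref{Classes}, form a model structure with functorial factorizations.
Every object is both fibrant and cofibrant.
\end{theorem}

The proof is completed in \cref{sec:model}.
As in \cite{ebel-kapulkin}, the basic tool is the filling of open boxes.

\begin{lemma}\label{BoxFilling}
Let $p\from E\to B$ be a fibration and $g\from X\times I^2\to B$ a map.
Suppose that lifts of $g$ are given over two or three consecutive sides of the square, and that they agree at the corners.
Then they extend to a lift of $g$.
\end{lemma}
\begin{proof}
Let $\alpha\from I\to I^2$ be an embedding that runs through these sides and maps each piece of the subdivision $0<\frac12<1$, respectively $0<\frac14<\frac12<1$, affinely onto one of them.
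By one or two applications of (H3), the given lifts glue to a map $h\from X\times I\to E$ with $ph=g(\id\times\alpha)$.
Regard $\alpha$ as defined on $I\times\{0\}$.
It extends to a piecewise linear homeomorphism of $\partial I^2$, and then by coning to an automorphism $\theta$ of $I^2$ in $\Box$.
Lift the homotopy $g(\id\times\theta)\from (X\times I)\times I\to B$ starting at $h$, and precompose the result with $\id\times\theta^{-1}$.
\end{proof}

\begin{lemma}\label{CylinderCofibration}
Every object is cofibrant, and $X\to\Cyl(f)$ is a cofibration for every $f\from X\to Y$.
\end{lemma}
\begin{proof}
The first claim holds because $\widehat p$ has a section for every fibration $p$.
A lifting problem of $X\sqcup X\to X\times I$ against $\widehat p$ transposes to the three-sided case of \cref{BoxFilling}, so this map is a cofibration.
Now $X\to\Cyl(f)$ is the composite of a pushout of $\varnothing\to Y$ and a pushout of $X\sqcup X\to X\times I$.
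\end{proof}

\begin{lemma}\label{AnodyneTrivial}
Every anodyne map is a cofibration and a homotopy equivalence.
\end{lemma}
\begin{proof}
If $p$ is a fibration, then so is $\widehat p$, by the two-sided case of \cref{BoxFilling}.
Hence anodyne maps are cofibrations.

Let $i\from A\to B$ be anodyne.
Lifting against $A\to *$ gives $r\from B\to A$ with $ri=\id_A$.
The endpoint map $B^I\to B\times B$ is a fibration, by the three-sided case of \cref{BoxFilling} for $B\to *$.
So there is a lift in the square
\[\begin{tikzcd}
A \ar[r] \ar[d,"i"'] & B^I \ar[d]\\
B \ar[r,"{(ir,\,\id)}"'] \ar[ur,dashed] & B\times B
\end{tikzcd}\]
whose top map is the constant homotopy at $i$.
This lift is a homotopy from $ir$ to $\id_B$.
\end{proof}

\begin{proposition}\label{TrivialFibrationLifts}
Every cofibration lifts against every fibration that is a homotopy equivalence.
\end{proposition}
\begin{proof}
Let $p\from E\to B$ be such a fibration, with homotopy inverse $g$.
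Lifting a homotopy from $pg$ to $\id_B$ deforms $g$ to a section $\sigma$ of $p$.
Then $\sigma p$ is homotopic to $gp$, so there is a homotopy $H$ from $\sigma p$ to $\id_E$.

The map $E\times I^2\to B$ given by $(e,s,t)\mapsto pH(e,t)$ has the following lifts over three sides:
\[
\sigma pH(e,t)\ \text{ over } s=0,\qquad
\sigma p(e)\ \text{ over } t=0,\qquad
H(e,t)\ \text{ over } s=1.
\]
They agree at the corners, since $p\sigma=\id_B$.
Extend them by \cref{BoxFilling} and restrict to $t=1$.
We obtain a homotopy $K$ from $\sigma p$ to $\id_E$ such that $pK$ is constant.

Now let $i\from A\to D$ be a cofibration, and let $u\from A\to E$ and $v\from D\to B$ satisfy $pu=vi$.
The homotopy $K(u\times\id_I)$ starts at $\sigma vi$ and lies over the constant homotopy at $vi$.
Since $i$ lifts against $\widehat p$, it extends to a homotopy $D\times I\to E$ that starts at $\sigma v$ and lies over the constant homotopy at $v$.
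The end $h$ of this homotopy satisfies $hi=u$ and $ph=v$.
\end{proof}

\section{Str{\o}m model structure}\label{sec:model}

In this section, we construct the missing factorization and deduce \cref{StromModelStructure}.
We begin with a point-free form of Str{\o}m's criterion for a map to be anodyne.

\begin{definition}\label{TimedRetraction}
A \emph{timed retraction} for $i\from A\to B$ consists of maps $r\from B\to A$, $\phi\from B\to I$, and $H\from B\times I\to B$ such that, for all $x\in A$ and $y\in B$,
\[
ri(x)=x,\qquad \phi i(x)=0,\qquad H(y,0)=ir(y),\qquad H(y,\phi(y))=y.
\]
\end{definition}

\begin{lemma}\label{TimedAnodyne}
A map that admits a timed retraction is anodyne.
\end{lemma}
\begin{proof}
Let $p$ be a fibration and suppose that $pu=vi$.
The homotopy $vH$ starts at $vir=pur$, so it lifts to a homotopy $G$ starting at $ur$.
Put $h(y)=G(y,\phi(y))$.
Then $ph(y)=vH(y,\phi(y))=v(y)$ and $hi(x)=G(i(x),0)=u(x)$.
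\end{proof}

\begin{construction}\label{Factorization}
For $f\from X\to Y$, let
\[
Z=\bigl\{(x,\gamma,u)\in X\times Y^I\times I \bigm| \gamma(\min(s,u))=f(x)\text{ for all }s\in I\bigr\},
\]
which is the equalizer of two maps $X\times Y^I\times I\to Y^I$.
Define $j\from X\to Z$ by $j(x)=(x,\mathrm{const}_{f(x)},1)$, and $p\from Z\to Y$ by $p(x,\gamma,u)=\gamma(1)$.
Then $f=pj$, and this factorization is functorial in $f$.
\end{construction}

An element of $Z$ is thus a path that waits at $f(x)$ until time $u$.
It matters that the waiting comes first.
Prolonging a path that stops at time $u$ would require gluing at the variable time $u$, which (H3) does not provide.

\begin{proposition}\label{RightFactor}
The map $p\from Z\to Y$ is a fibration.
\end{proposition}
\begin{proof}
We construct a section of $\widehat p$.
Let $z=(x,\gamma,u)\in Z$, and let $\delta\in Y^I$ satisfy $\delta(0)=\gamma(1)$.
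For $t\in I$, put
\[
\rho(s,t)=s+\min(s,t),\qquad
\gamma_t(s)=(\gamma*\delta)\bigl(\tfrac12\rho(s,t)\bigr),\qquad
u_t=\max\bigl(\tfrac u2,\,u-t\bigr).
\]
As a real function, $\rho$ is increasing in $s$ and satisfies $\rho(u_t,t)=u$.
This gives the piecewise linear identity
\[
\tfrac12\rho(\min(s,u_t),t)=\tfrac12\min(s',u),
\qquad\text{where } s'=\min(\rho(s,t),1)\in I.
\]
By \eqref{eq:concat}, it follows that $\gamma_t(\min(s,u_t))=\gamma(\min(s',u))=f(x)$.
Hence $z_t=(x,\gamma_t,u_t)$ lies in $Z$.
Since $\rho(s,0)=s$ and $u_0=u$, we have $z_0=z$.
Since $\rho(1,t)=1+t$, we have $p(z_t)=\delta(t)$.
So $(z,\delta)\mapsto(t\mapsto z_t)$ is the required section.
\end{proof}

\begin{proposition}\label{LeftFactor}
The map $j\from X\to Z$ admits a timed retraction, and hence is anodyne.
\end{proposition}
\begin{proof}
For $z=(x,\gamma,u)$, put $r(z)=x$ and $\phi(z)=1-u$.
Then $rj=\id_X$ and $\phi j=0$.
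For $t\in I$, let $d=\max(1-u-t,0)$, and define
\[
H(z,t)=\bigl(x,\ s\mapsto\gamma(\max(s-d,0)),\ u+d\bigr).
\]
This lies in $Z$, because
\[
\max\bigl(\min(s,u+d)-d,\,0\bigr)=\min\bigl(\max(s-d,0),\,u\bigr).
\]
For $t=0$ the last coordinate of $H(z,t)$ is $1$, so its path is constant at $f(x)$, and $H(z,0)=jr(z)$.
For $t=\phi(z)$ we have $d=0$, so $H(z,\phi(z))=z$.
\end{proof}

\begin{proof}[Proof of \cref{StromModelStructure}]
The 2-out-of-3 and retract axioms follow from \cref{HEProperties} and from the fact that the other two classes are defined by lifting properties.

By \cref{RightFactor,LeftFactor,AnodyneTrivial}, \cref{Factorization} factors every map as a cofibration that is a homotopy equivalence, followed by a fibration.
For the other factorization of $f\from X\to Y$, apply this to the projection $\Cyl(f)\to Y$ to obtain
\[
X\longrightarrow\Cyl(f)\xrightarrow{\ j\ }Z\xrightarrow{\ p\ }Y.
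\]
The composite $X\to Z$ is a cofibration by \cref{CylinderCofibration}.
The fibration $p$ is a homotopy equivalence by \cref{CylinderProjection} and 2-out-of-3.
Both factorizations are functorial.

One lifting axiom is \cref{TrivialFibrationLifts}.
For the other, let $i$ be a cofibration and a homotopy equivalence, and write $i=pj$ as in \cref{Factorization}.
Then $p$ is a homotopy equivalence, so $i$ lifts against $p$.
Thus $i$ is a retract of $j$, and is anodyne.

Finally, we have seen in \cref{sec:fibrations} that all objects are fibrant and cofibrant.
\end{proof}

We call this the \emph{Str{\o}m model structure} of $(\C,\iota)$.

\begin{corollary}\label{AnodyneCharacterization}
A map is anodyne if and only if it admits a timed retraction.
\end{corollary}
\begin{proof}
One direction is \cref{TimedAnodyne}.
If $i=pj$ is anodyne, then $p$ has a section $\sigma$ with $\sigma i=j$.
If $(r,\phi,H)$ is a timed retraction for $j$, then $(r\sigma,\ \phi\sigma,\ pH(\sigma\times\id_I))$ is one for $i$.
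\end{proof}

\section{Example: categories of spaces and sheaves}\label{sec:spaces}

In this section, we collect the examples in which the axioms can be checked at once.
The inclusion $\Box\to\Top$ is an H-structure.
The resulting model structure is Str{\o}m's, since it has the same fibrations and weak equivalences.

\begin{theorem}\label{Examples}
Each of the following carries a Str{\o}m model structure:
\begin{enumerate}
\item[(1)] every good Q-structure in the sense of \cite{ebel-kapulkin}, such as sober spaces, $\Delta$-generated spaces, or pseudotopological spaces;
\item[(2)] the category of sheaves on a small category of compact Hausdorff spaces that contains the cubes and is full and closed under finite limits, for the topology of finite jointly surjective families (for example, light condensed sets);
\item[(3)] the category of sheaves on compact polyhedra and piecewise linear maps, for the topology of finite covers by subpolyhedra;
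\item[(4)] every topologically bicomplete category in which the natural maps $X\otimes I\to X\times(*\otimes I)$ are isomorphisms;
\item[(5)] the categories $\C/B$ and $\C^J$, for an H-structure $\C$, an object $B$, and a small category $J$, with fiberwise and natural homotopies, respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cref{StromModelStructure}, it suffices to exhibit H-structures.

In (1), axioms (H1), (H2), and (H3) follow from axioms (Q7), (Q5), and (S3) of \cite{ebel-kapulkin}.
The pushout in (S3) differs from ours only by a homeomorphism of $I$.

In (2) and (3), let $\iota$ be the Yoneda embedding.
It preserves finite limits, and a topos is cartesian closed.
The two halves of $I$ are subobjects that cover $I$ and intersect in the midpoint.
In a topos, the union of two subobjects is their pushout over their intersection, and $X\times -$ preserves pushouts.

In (4), put $\iota I^n=*\otimes I^n$.
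Then (H1) follows by induction on $n$, (H2) from the existence of cotensors, and (H3) because $X\otimes-$ preserves colimits.

In (5), use the cubes $B\times I^n\to B$ and the constant diagrams.
The exponential of $E\to B$ by the interval is $E^I\times_{B^I}B$, and in $\C^J$ everything is computed objectwise.
\end{proof}

Cole's mixing theorem \cite[Thm.~2.1]{cole:mixing} concerns two model structures on one category, with weak equivalences $\mathcal W_1\subseteq\mathcal W_2$ and fibrations $\mathcal F_1\subseteq\mathcal F_2$.
It states that $\mathcal W_2$ and $\mathcal F_1$ again determine a model structure.
In a good Q-structure, homotopy equivalences are weak equivalences \cite[\S2]{ebel-kapulkin}, and Hurewicz fibrations are fibrations by definition.
We therefore obtain a third model structure.

\begin{corollary}\label{Mixed}
Every good Q-structure carries a model structure whose weak equivalences are those of \cite{ebel-kapulkin} and whose fibrations are the Hurewicz fibrations. \qed
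\end{corollary}

\section{Example: locales}\label{sec:locales}

In this section, we apply \cref{StromModelStructure} to the category $\Loc$ of locales and identify the cofibrations.
Let $\Omega\from\Top\to\Loc$ be the functor of open sets and $\pt$ its right adjoint.
We use the following standard facts.
\begin{enumerate}
\item[(L1)] $\Loc$ is bicomplete, and locally compact locales are exponentiable.
The functor $\Omega$ preserves limits of compact Hausdorff spaces, and $\Omega(X\times I)\cong\Omega X\times\Omega I$ for every space $X$ \cite[II.2, III.1, VII.4]{johnstone}.
\item[(L2)] A locale that is the union of two closed sublocales is their pushout over their intersection.
Closed sublocales, their finite unions, and their intersections are stable under pullback.
\item[(L3)] A continuous surjection of compact Hausdorff spaces is a proper surjection of locales, and every pullback of a proper surjection is the coequalizer of its kernel pair \cite{vermeulen}.
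\end{enumerate}
By (L1) and (L2), the restriction of $\Omega$ to $\Box$ is an H-structure; axiom (H3) is also verified in \cite[\S6]{ebel-kapulkin}.
We omit $\Omega$ from the notation for compact Hausdorff spaces.
The \emph{zero locus} of a map $\phi\from B\to I$ is the pullback along $\phi$ of the closed point $0$.

\begin{theorem}\label{StromLocales}
There is a model structure on $\Loc$ whose weak equivalences are the homotopy equivalences, whose fibrations are the Hurewicz fibrations, and whose cofibrations are the closed embeddings with the homotopy extension property.
\end{theorem}

Only the description of the cofibrations remains to be proved.
We adapt Str{\o}m's arguments \cite{strom:note} in two lemmas.
If $i\from A\to B$ is a closed embedding, then by (L2) the map $k\from\Cyl(i)\to B\times I$ is the inclusion of the closed sublocale $B\times\{0\}\cup A\times I$.
The homotopy extension property provides a retraction $r$ of $k$, and we write $kr=(r_B,r_I)$.

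\begin{lemma}\label{ZeroLocus}
A closed embedding $i\from A\to B$ with the homotopy extension property is the zero locus of a map $\phi\from B\to I$.
\end{lemma}
\begin{proof}
The maps $r_I(-,\frac1n)$, for $n\geq1$, define a map from $B$ to the Hilbert cube, by (L1).
Let $\phi$ be its composite with the continuous function $x\mapsto\sum_n 2^{-n}|x_n-\frac1n|$.
The zero locus $F$ of $\phi$ is the intersection of the closed sublocales on which $r_I(-,\frac1n)=\frac1n$.
It contains $A$, since $r$ is a retraction.

Conversely, $kr$ maps $F\times\{\frac1n\}$ into $\Cyl(i)\cap(B\times\{\frac1n\})=A\times\{\frac1n\}$.
Let $U$ be the open of $F\times I$ obtained by pulling back the open complement of $A$ along $r_B$.
Then $U$ is disjoint from every $F\times\{\frac1n\}$.
Write $U$ as a join of rectangles $V\times J$.
If $0\in J$, then $\frac1n\in J$ for some $n$, and so $V$ is empty.
Thus $U$ is disjoint from $F\times\{0\}$.
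Since $r_B(y,0)=y$, this says that $F\subseteq A$.
\end{proof}

\begin{lemma}\label{Retiming}
Let $k\from M\to W$ be the zero locus of $\psi\from W\to I$, and let $r$ be a retraction of $k$.
If there is a homotopy $H$ from $kr$ to $\id_W$ that is constant on $M$, then $k$ admits a timed retraction.
\end{lemma}
\begin{proof}
Let $\Delta=\{(v,s)\in I^2\mid s\leq v\}$.
The surjection $I^2\to\Delta$, $(v,s)\mapsto(v,sv)$, commutes with the first projections to $I$.
Pulling it back along $\psi$ gives a map
\[
q\from W\times I\to W\times_I\Delta,\qquad q(w,s)=(w,s\psi(w)),
\]
which is the coequalizer of its kernel pair by (L3).
The kernel pair of $I^2\to\Delta$ is the union of the closed subsets $\{s=s'\}$ and $\{v=0\}$ of $I^3$.
Hence the kernel pair of $q$ is the union of two closed sublocales, the diagonal and $M\times I\times I$.
The map $H$ coequalizes the two projections on each of these, so $H=H'q$ for some $H'$, by (L2).

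Put $H''(w,s)=H'(w,\min(s,\psi(w)))$.
Then $H''(w,0)=H(w,0)=kr(w)$ and $H''(w,\psi(w))=H(w,1)=w$.
So $(r,\psi,H'')$ is a timed retraction.
\end{proof}

\begin{proof}[Proof of \cref{StromLocales}]
By \cref{AnodyneCharacterization}, a map $i\from A\to B$ is a cofibration if and only if $k\from\Cyl(i)\to B\times I$ admits a timed retraction.

Suppose that $i$ is a closed embedding with the homotopy extension property, and take $\phi$ as in \cref{ZeroLocus}.
By (L2), the zero locus of $\psi(y,t)=t\phi(y)$ is $B\times\{0\}\cup A\times I=\Cyl(i)$.
The formula
\[
H(y,t,s)=\bigl(r_B(y,(1-s)t),\ (1-s)r_I(y,t)+st\bigr)
\]
defines a homotopy from $kr$ to the identity that is constant on $B\times\{0\}$ and on $A\times I$.
By \cref{Retiming}, $i$ is a cofibration.

Conversely, let $i$ be a cofibration, so that it has the homotopy extension property.
Let $(r,\psi,H)$ be a timed retraction for $k$.
If $\psi(w)=0$, then $w=H(w,0)=kr(w)$.
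Since $k$ is monic and $\psi k=0$, it follows that $k$ is the zero locus of $\psi$, and so is a closed embedding.
An open of $\Cyl(i)$ is a pair of opens of $B$ and $A\times I$ with the same preimage in $A$.
This description shows that the part of $\Cyl(i)$ lying over $(0,1]\subseteq I$ is $A\times(0,1]$.
Hence $i$ is the pullback of $k$ along $e_1\from B\to B\times I$, and is a closed embedding too.
\end{proof}

The model structure on locales of \cite{ebel-kapulkin} is Quillen equivalent to Quillen's model structure on spaces.
The Str{\o}m model structures compare differently.

\begin{proposition}
The adjunction $\Omega\dashv\pt$ is a Quillen adjunction between the Str{\o}m model structures on $\Top$ and $\Loc$, but not a Quillen equivalence.
\end{proposition}
\begin{proof}
Since $\Omega(X\times I)\cong\Omega X\times I$, the functor $\pt$ preserves fibrations.
It preserves products and the interval, and hence homotopy equivalences.
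Let $L$ be a non-empty locale without points, such as an atomless complete Boolean algebra.
Then $\pt$ inverts $\varnothing\to L$, which is not a homotopy equivalence because there is no map $L\to\varnothing$.
So $\pt$ does not reflect weak equivalences between fibrant objects.
\end{proof}

\section{Counterexample: topologically bicomplete categories}\label{sec:counterexample}

In this section, we show that the condition on cylinders in \cref{Examples}(4) cannot be omitted.

Let $\V$ be the category of compactly generated weakly Hausdorff spaces.
Products and subspaces are formed in $\V$.
We use three properties of $\V$ \cite{strickland}: points are closed, images of paths are closed, and pushouts along closed embeddings are computed as in $\Top$.
Categories and functors in this section are $\V$-enriched, and limits and colimits are weighted \cite{kelly}.

A category is \emph{topologically bicomplete} if it has all small limits and colimits; equivalently, it is bicomplete, tensored, and cotensored.
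It is then also topologically bicomplete over $k$-spaces, by means of the weak Hausdorff reflection.
A map is an \emph{h-fibration} if it lifts against all maps $X\to X\otimes I$ induced by $e_0$.
Dually, it is an \emph{h-cofibration} if it lifts against all maps $E^I\to E$ induced by $e_0$.

\begin{theorem}\label{Counterexample}
There are a topologically bicomplete category $\D$ and a map $f\from X\to Y$ in $\D$ that cannot be factored as an h-cofibration followed by an h-fibration.
\end{theorem}

We will adjoin limits and colimits to a single arrow, alternately and freely.
An object adjoined as a colimit will have no h-fibration to $Y$, and an object adjoined as a limit will receive no h-cofibration from $X$.

\subsection*{Free completions}

A \emph{stage} is a small category $\M$ in which idempotents split, together with a set $\Phi$ of colimit diagrams and a set $\Psi$ of limit diagrams in $\M$.
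A functor $\M\to\V$ is \emph{continuous} if it preserves the limits in $\Psi$.
A presheaf $\M^\op\to\V$ is \emph{continuous} if it takes the colimits in $\Phi$ to limits.
Write $\cQ(\M)$ and $\cP(\M)$ for the categories of continuous functors and continuous presheaves.

\begin{lemma}\label{Reflective}
The category $\cP(\M)$ is reflective in the category of all presheaves, and hence is cocomplete.
The Yoneda embedding $\M\to\cP(\M)$ preserves all limits and the colimits in $\Phi$.
\end{lemma}
\begin{proof}
The last claim follows from the Yoneda lemma.
Continuous presheaves are closed under conical limits and cotensors, so for the first claim it suffices to verify the solution set condition.

Fix a presheaf $F$, and an infinite cardinal $\nu$ bounding the sizes of $F$, of $\M$, and of all data in $\Phi$.
Let $F\to T$ be a map to a continuous presheaf.
For each colimit $c=W\star D$ in $\Phi$, the elements of $T(c)$ are the natural transformations $W\to TD$.
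Let $T'\subseteq T$ be the smallest subpresheaf that contains the image of $F$ and contains every such element whose transformation takes values in $T'D$.
It is generated by at most $\nu$ partial operations of arity at most $\nu$, so it has at most $2^\nu$ elements.
With the subspace topologies, $T'$ is continuous, since limits in $\V$ preserve subspace inclusions.
Up to isomorphism, there is only a set of presheaves of this size.
\end{proof}

\begin{construction}\label{Tower}
We define stages $(\M_\alpha,\Phi_\alpha,\Psi_\alpha)$, increasing along full inclusions, by recursion on all ordinals $\alpha$ (using global choice, or inside a Grothendieck universe).

Let $\M_0$ be the category with two objects and a single non-identity map $f\from X\to Y$, and let $\Phi_0=\Psi_0=\varnothing$.
At limit ordinals, take unions.

If $\alpha$ is even, we perform a \emph{colimit step}.
For every weight of set-theoretic rank less than $\alpha$ and every diagram of the corresponding shape in $\M_\alpha$, form the colimit in $\cP(\M_\alpha)$.
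Let $\M_{\alpha+1}$ be a small full subcategory of $\cP(\M_\alpha)$ that contains $\M_\alpha$ and these colimits, and in which idempotents split.
Add these colimits to $\Phi_\alpha$ to obtain $\Phi_{\alpha+1}$, and put $\Psi_{\alpha+1}=\Psi_\alpha$.

If $\alpha$ is odd, we perform the dual \emph{limit step} inside $\cQ(\M_\alpha)^\op$.

Let $\D$ be the union of the $\M_\alpha$.
\end{construction}

By \cref{Reflective} and its dual, the diagrams in $\Phi_\alpha$ and $\Psi_\alpha$ remain colimits and limits at all later stages, and hence in $\D$.
Every small weighted diagram in $\D$ lies in some $\M_\alpha$, and is assigned both a colimit and a limit at later steps.
Thus $\D$ is topologically bicomplete, and each of its small limits belongs to some $\Psi_\alpha$ up to isomorphism.

\begin{lemma}\label{Extension}
For every continuous functor $T\from\M_\alpha\to\V$, the right Kan extension of $T$ to $\D$ extends $T$ and preserves all small limits.
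\end{lemma}
\begin{proof}
The extension exists because $\M_\alpha$ is small, and it restricts to $T$ because the inclusion is full.
Its restriction $T_\beta$ to $\M_\beta$, for $\beta\geq\alpha$, is the right Kan extension to $\M_\beta$, and $T_{\beta+1}$ is the right Kan extension of $T_\beta$.
We show by induction that each $T_\beta$ is continuous.

At limit ordinals and at colimit steps, no limits are added to $\Psi$, and there is nothing to prove.
At a limit step, $T_\beta$ is an object of $\cQ(\M_\beta)$, and $T_{\beta+1}$ is the restriction to $\M_{\beta+1}$ of the functor that this object corepresents on $\cQ(\M_\beta)^\op$.
That functor preserves all limits of $\cQ(\M_\beta)^\op$, and these include the limits in $\Psi_{\beta+1}$.
\end{proof}

\subsection*{Failure of path lifting}

A map $p\from E\to B$ is an h-fibration if and only if $E^I\to E\times_B B^I$ has a section.
So a functor $\D\to\V$ that preserves small limits takes h-fibrations to maps with the path lifting property.

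Let $R\from\D\to\V$ be the right Kan extension of the functor on $\M_0$ that sends $f$ to the inclusion $\{0\}\to I$.
It preserves small limits by \cref{Extension}.
Since right Kan extension preserves the terminal functor, the point $0$ extends to a natural base point $0\in R(W)$ for $W\in\D$.

\begin{proposition}\label{NoFibration}
Suppose that $\M_{\beta+1}$ arises by a colimit step, and that $Z\in\M_{\beta+1}$ is not isomorphic to an object of $\M_\beta$.
Then no map $p\from Z\to Y$ is an h-fibration.
\end{proposition}
\begin{proof}
Let $H=\M_{\beta+1}(Z,-)$.
Let $S\subseteq H$ be the subfunctor of the maps that factor through an object of $\M_\beta$, with the subspace topologies.
Since idempotents split in $\M_\beta$, the object $Z$ is not a retract of an object of $\M_\beta$.
Therefore $\id_Z\notin S(Z)$.

Define $T\from\M_{\beta+1}\to\V$ by the objectwise pushout
\[\begin{tikzcd}
S \ar[r,"{(\id,\,0)}"] \ar[d,hook] & S\times R \ar[d]\\
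H \ar[r] & T
\end{tikzcd}\]
On $\M_\beta$ we have $S=H$, so $T$ agrees there with $H\times R$, which is continuous.
As $\Psi_{\beta+1}=\Psi_\beta$, the functor $T$ is continuous on $\M_{\beta+1}$.
By \cref{Extension}, it extends to a functor on $\D$ that preserves small limits.

Suppose that $p$ is an h-fibration.
Then $T(p)\from T(Z)\to T(Y)=H(Y)\times I$ has the path lifting property.
It sends $\id_Z$ to $(p,0)$, so the path $t\mapsto(p,t)$ lifts to a path $\lambda$ in $T(Z)$ with $\lambda(0)=\id_Z$.

The map $(\id,0)$ is objectwise a closed embedding.
Hence $T(Z)$ is the disjoint union of the sets $H(Z)$ and $S(Z)\times(R(Z)\setminus\{0\})$, and it carries the quotient topology from $H(Z)\sqcup(S(Z)\times R(Z))$.
Since $T(p)$ maps $H(Z)$ into $H(Y)\times\{0\}$, we have $\lambda(t)\notin H(Z)$ for $t>0$.

We claim that $K=\lambda((0,1])$ is closed in $T(Z)$.
Its preimage in $H(Z)$ is empty.
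The point $\lambda(0)=\id_Z$ is not in the image of $S(Z)\times R(Z)$, because $\id_Z\notin S(Z)$.
So the preimage of $K$ in $S(Z)\times R(Z)$ equals that of the closed set $\lambda(I)$, and the claim follows.
But then $\lambda^{-1}(K)=(0,1]$ is closed in $I$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{Counterexample}]
Suppose that $f$ factors as an h-cofibration $i\from X\to Z$ followed by an h-fibration $p\from Z\to Y$.
Let $\alpha$ be the least ordinal such that $Z$ is isomorphic to an object of $\M_\alpha$, and assume that $Z\in\M_\alpha$.
Then $\alpha$ is zero or a successor.

By \cref{NoFibration}, $\M_\alpha$ does not arise by a colimit step.
Passing to opposite categories exchanges $X$ with $Y$, colimit steps with limit steps, and h-fibrations with h-cofibrations.
So by the dual of \cref{NoFibration}, applied to $i$, it does not arise by a limit step either.

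Hence $\alpha=0$.
If $Z=X$, then $p=f$.
But $f$ is not an h-fibration, since $R(f)\from\{0\}\to I$ does not have the path lifting property.
The case $Z=Y$ is dual.
\end{proof}

\begin{corollary}\label{NoModelStructure}
The category $\D$ has no model structure in which every cofibration is an h-cofibration and every fibration is an h-fibration.
In particular, it has no Str{\o}m model structure.
Moreover, whatever the weak equivalences, it has no model structure whose fibrations are the h-fibrations, and none whose cofibrations are the h-cofibrations.
\end{corollary}
\begin{proof}
The first claim is immediate from \cref{Counterexample}.
Each map $E^I\to E$ is an h-fibration, because the inclusion of two adjacent sides into the square has a retraction.
So if the fibrations are the h-fibrations, then every trivial cofibration is an h-cofibration, and the factorization of $f$ contradicts \cref{Counterexample}.
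The last claim is dual.
\end{proof}

It follows that the monomorphism hypothesis cannot be removed from the existence theorem of \cite{barthel-riehl}.
We do not know whether the homotopy equivalences of a topologically bicomplete category are always the weak equivalences of some model structure with different fibrations and cofibrations.

\end{document}
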